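\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsfonts, amsthm, amssymb, amsmath, stmaryrd}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\DeclareMathOperator{\wdim}{w.dim}
\DeclareMathOperator{\gldim}{gl.dim}
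\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Perfectoid rings have finite weak dimension]{Finite dimensional perfectoid rings have finite weak dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a perfectoid ring whose continuous valuations have rank at most $d$ has weak global dimension at most $2d+8$, even though its Krull dimension may be infinite. We also prove that finiteness of the weak global dimension is invariant under tilting.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number. The basic rings of $p$-adic Hodge theory are often treated as if they were regular rings of small dimension. The best known example is $\A_{\mathrm{inf}} = W(R)$, for $R$ a complete perfect valuation ring of rank $1$, which is compared to a regular local ring of dimension $2$. Prime ideals do not support this picture. Lang and Ludwig \cite{LL} proved that $\A_{\mathrm{inf}}$ has infinite Krull dimension, Du \cite{Du} found uncountable chains of primes in it, and Garzella \cite{Gar} found such chains in the perfectoid Tate algebra.

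Regularity also has a homological meaning. The \textit{weak dimension} $\wdim A$ of a ring $A$ is the supremum of the flat dimensions of all $A$-modules. A noetherian ring has weak dimension $d < \infty$ exactly when it is regular of dimension $d$. We show that for perfectoid rings the picture is correct in this sense.

Let $S$ be a perfectoid ring as in \cite[Definition 3.5]{BMS}, and let $\varpi \in S$ be such that $\varpi^p$ divides $p$ and $S$ is $\varpi$-adically complete. We allow $\varpi$ to be a zero divisor, or to be zero. By a \textit{$\varpi$-adic valuation ring of $S$} we mean a valuation ring $V$ such that $S/\pp \subseteq V \subseteq \Frac(S/\pp)$ for some prime $\pp$ of $S$ and $\bigcap_k \varpi^kV = 0$. These rings correspond to the points of $\Spa(S,S)$. Write $\dim_\varpi S$ for the supremum of their ranks. Our main result is the following.

\begin{thm}\label{main thm}
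If $\dim_\varpi S \leq d$, then $\wdim S \leq 2d+8$.
\end{thm}

For example, let $(T,T^+)$ be a perfectoid Tate pair, of any characteristic, such that the space $\Spa(T,T^+)$ has Krull dimension $n$. Then $T^+$ and its localization $T$ have weak dimension at most $2n+10$. This covers the perfectoid Tate algebras and all their rational localizations. The theorem also applies to the $p$-adic completion of the absolute integral closure of a noetherian domain of dimension $d$. (See Lemma \ref{examples} for both examples.) No topology, completeness or finiteness is imposed on the modules.

The same method shows that it is always enough to look at torsion modules. Here $S^\flat$ is the tilt of $S$ and $\varpi^\flat \in S^\flat$ corresponds to $\varpi$.

\begin{thm}\label{tilting thm}
Suppose that all $S$-modules killed by $\varpi$ have flat dimension at most $n$, or that all $S^\flat$-modules killed by $\varpi^\flat$ do. Then both $S$ and $S^\flat$ have weak dimension at most $2n+4$. In particular, $\wdim S$ is finite if and only if $\wdim S^\flat$ is finite.
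\end{thm}

We draw three consequences. The first includes the equal characteristic version $R\lb X \rb$ of $\A_{\mathrm{inf}}$, which has infinite Krull dimension by a theorem of Arnold \cite{Arn}.

\begin{corollary}\label{completions}
Let $R$ be a perfect ring of characteristic $p$ and finite weak dimension, for instance a perfect valuation ring. Then the completion of $R$ along any finitely generated ideal has finite weak dimension, and so does $R\lb X_1, \ldots, X_r\rb$ for every $r$.
\end{corollary}

The second concerns ordinary, uncompleted Tor groups.

\begin{corollary}\label{tor corollary}
Let $S_1$ and $S_2$ be perfectoid $S$-algebras. If $S_1$ has finite weak dimension, then $\Tor_i^S(S_1,S_2) = 0$ for all $i > 0$.
\end{corollary}

The third explains why Theorem \ref{main thm} is about flat and not projective resolutions.

\begin{corollary}\label{global dimension}
For $n \geq 1$, the ring $\CC_p\langle X_1^{1/p^\infty}, \ldots, X_n^{1/p^\infty}\rangle$ has finite global dimension if and only if $2^{\aleph_0} < \aleph_\omega$. Thus the finiteness of its global dimension is independent of $\mathrm{ZFC}$.
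\end{corollary}

The closest earlier result is due to Bhatt and Scholze, who showed that the perfection of a finitely generated algebra over a perfect field has finite global dimension \cite[Remark 11.6]{BS17}; see also \cite{Asg}. Those rings are not completed and have finite Krull dimension. Bhatt, Iyengar and Ma \cite{BIM} characterize regular noetherian rings by means of their maps to perfectoid rings. We are not aware of an earlier bound on the weak dimension of a perfectoid Tate algebra, even in one variable. Since $\A_{\mathrm{inf}}$ and $R\lb X\rb$ are rarely coherent \cite{Ked, Wang}, one cannot expect to obtain such bounds by copying noetherian arguments. In fact, for a valuation ring $R$ of rank $1$, Aouichaoui, Jones and Wang \cite{AJW} show that $\wdim R\lb X\rb$ exceeds the expected value $2$ whenever $R\lb X \rb$ is not coherent.

Our proof compares $S$ with a product $B$ of valuation rings. It uses a weak form of Mathew's notion of descendability \cite{Mat}, which was applied to perfect schemes in \cite[Section 11]{BS17} and to complete modules over perfectoid rings in \cite{AM}. The main difficulty is that the usual theory of perfectoid rings controls only \emph{completed} tensor products, and completion kills every module over $S[1/p]$. We have to prove that the uncompleted groups $\Tor_i^S(B,B)$ vanish for $i>0$, and this involves the nonclosed ideals of $S[1/p]$. We describe the relevant ideals in terms of the tilt, by constructing series with a prescribed Newton polygon. The argument is laid out in Section \ref{strategy section}.

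\textbf{Notation.} Rings are commutative, and fields count as valuation rings. We write $D(A)$ for the derived $\infty$-category of a ring $A$ and index complexes homologically. Thus $D_{\leq a}$ consists of the complexes with $H_i = 0$ for $i > a$. A complex is \textit{discrete} if its homology is concentrated in degree $0$. All tensor products are derived, and none is completed unless we say so. Completions of complexes are derived completions.

\section{Review of perfectoid rings}\label{review section}

Let $S$ and $\varpi$ be as in the introduction. General references for this section are \cite[Section 3]{BMS}, \cite[Sections 2.1--2.3]{CS} and \cite[Section 3]{Sch17}.

The tilt $S^\flat$ is a perfect ring with a multiplicative map $\sharp \colon S^\flat \to S$ that is additive modulo $p$. After multiplying $\varpi$ by a unit we may assume that $\varpi = (\varpi^\flat)^\sharp$. Then $S^\flat$ is $\varpi^\flat$-adically complete and $S^\flat/\varpi^\flat \cong S/\varpi$. The ring $S$ is reduced, and $S = W(S^\flat)/\xi$ for a distinguished element $\xi$. For every perfect $S^\flat$-algebra $R$, the element $\xi$ is a nonzerodivisor in $W(R)$ and $W(R)/\xi$ is perfectoid \cite[Lemma 2.34, Theorem 3.10]{BS22}. Every perfectoid $S$-algebra is of this form. Products of perfectoid $S$-algebras are perfectoid, tilting commutes with products, and the tilt of a perfectoid valuation ring is a valuation ring.

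If $R_1$ and $R_2$ are perfect algebras over a perfect ring $R$, then by \cite[Lemma 3.16]{BS17}
\begin{equation}\label{perfect tor}
R_1 \otimes_R R_2 \text{ is a discrete perfect ring.}
\end{equation}
Apply $W(-)/\xi$. It follows that if $S_1, \ldots, S_r$ are perfectoid $S$-algebras, then the $p$-completion of $S_1 \otimes_S \cdots \otimes_S S_r$ is a discrete perfectoid ring. The $\varpi$-completion is discrete as well, because a reduced ring has bounded $\varpi$-power torsion.

A map $S \to B$ of $\varpi$-complete perfectoid rings is a \textit{$\varpi$-complete arc cover} if every map from $S$ to a $\varpi$-complete valuation ring of rank at most $1$ factors through $B$ after an extension of that valuation ring. This property passes to the tilts. For such a cover, the $\varpi$-completed Amitsur complex
\begin{equation}\label{arc descent}
0 \to S \to B \to B \widehat{\otimes}_S B \to B \widehat{\otimes}_S B \widehat{\otimes}_S B \to \cdots
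\end{equation}
is exact; see \cite[Proposition 8.10]{BS22} and \cite{Ito}.

Next let $T$ be a perfectoid Tate $\Q_p$-algebra, such as $S[1/p]$. The ring $T^\circ$ of power-bounded elements is perfectoid with tilt $T^{\flat\circ}$. Choose $\pi \in T^{\flat\circ}$ such that $\pi^\sharp/p$ is a unit of $T^\circ$. Let $\cM$ be the set of valuations $T \to \R \cup \{\infty\}$ that are nonnegative on $T^\circ$ and send $p$ to $1$. Each $f \in T$ defines a function
\[
v(f) \colon \cM \to \R \cup \{\infty\},
\]
and for $a \in T^\flat$ we put $v(a) \coloneqq v(a^\sharp)$. Minima of such functions and inequalities between them are taken pointwise on $\cM$. Tilting identifies $\cM$ with the set of real valuations on $T^\flat$ that are nonnegative on $T^{\flat\circ}$ and send $\pi$ to $1$. Both $T^\circ$ and $T^{\flat\circ}$ are defined by the condition $v \geq 0$. The approximation lemma (\cite[Corollary 6.7]{Sch12}, in the form of \cite[Corollary 3.6.7]{KL}) says that for $f \in T^\circ$ and $N > 0$ there is an $a \in T^{\flat\circ}$ with
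\begin{equation}\label{approximation}
v(f - a^\sharp) \geq 1 + \min(v(f), N).
\end{equation}
For this element we have $\min(v(a), N) = \min(v(f), N)$.

\begin{lem}\label{examples}
\begin{enumerate}
\item If $S$ is the $\varpi$-adic completion of a ring $S_0 \ni \varpi$ of valuative dimension $d$, then $\dim_\varpi S \leq d$.
\item If $(T,T^+)$ is a perfectoid Tate pair of any characteristic, $\varpi$ is a pseudouniformizer and $\Spa(T,T^+)$ has Krull dimension $n$, then $\dim_\varpi T^+ \leq n+1$.
\end{enumerate}
\end{lem}

\begin{proof}
A continuous valuation takes the same values on $S_0$ as on $S$, which gives (1).

For (2), let $V$ be a $\varpi$-adic valuation ring of $T^+$ with support $\pp$. If $\varpi \neq 0$ in $V$, then $V$ is a point of $\Spa(T,T^+)$ whose generizations correspond to the nonzero primes of $V$. So $V$ has rank at most $n+1$. Suppose that $\varpi \in \pp$, and take a minimal prime $\pp_0 \subseteq \pp$. It does not contain the nonzerodivisor $\varpi$. Choose a valuation ring of $\Frac(T^+/\pp_0)$ with center $\pp$, extend $V$ to its residue field, and let $V'$ be the composite valuation ring. Then $V'/\bigcap_k \varpi^kV'$ defines a point of $\Spa(T,T^+)$ whose value group contains that of $V$. The first case now applies.
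\end{proof}

The valuative dimension equals the Krull dimension for noetherian rings and for valuation rings. It is unchanged by integral extensions and goes up by one when a variable is adjoined \cite[Section 2.3]{EHIK}. This accounts for the examples in the introduction.

\section{The strategy}\label{strategy section}

Let $A \to B$ be any ring map, and let $I \to A$ be its fiber in $D(A)$. For $c \geq 1$, call an $A$-module $N$ \textit{$c$-nilpotent} (with respect to $B$) if the map
\[
I^{\otimes c} \otimes_A N \otimes_A Y \to N \otimes_A Y
\]
is zero on homology for every $Y \in D(A)$. If $A$ is $c$-nilpotent, then so is every $A$-module.

A \textit{test map} is a map $u \colon P \to A$ from a perfect complex whose composite with $A \to B$ is zero. Every test map factors through $I$, and $I \to A$ is a filtered colimit of test maps. So in the definition we may replace $I \to A$ by the collection of all test maps. Taking for $Y$ the dual of $P^{\otimes c}$, we see that $A$ is $c$-nilpotent if and only if $u^{\otimes c} = 0$ for every test map $u$.

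We apply this to the following map. For each $\varpi$-adic valuation ring $V$ of $S$, extend $V$ to an algebraic closure of its fraction field, and let $\widetilde{V}$ be the $\varpi$-adic completion of this extension. It is a perfectoid valuation ring, faithfully flat over $V$. Define
\[
B_S \coloneqq \prod_V \widetilde{V}.
\]
By construction $S \to B_S$ is a $\varpi$-complete arc cover. In a product of valuation rings, every finitely generated ideal is principal and has annihilator generated by an idempotent. Such a product therefore has weak dimension at most $1$, and its local rings are valuation rings.

\begin{prop}\label{tor prop}
Let $S'$ be a perfectoid $S$-algebra, and let $B$ be a product of perfectoid $S$-algebras that are valuation rings. Then $B \otimes_S S'$ is discrete.
\end{prop}

\begin{prop}\label{nilpotence prop}
\begin{enumerate}
\item If $\dim_\varpi S \leq d$, then $S$ is $(d+4)$-nilpotent with respect to $B_S$.
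\item Under the hypothesis of Theorem \ref{tilting thm}, the rings $S$ and $S^\flat$ are $(n+2)$-nilpotent with respect to $B_S$ and $B_S^\flat$, respectively.
\end{enumerate}
\end{prop}

These propositions are established in Sections \ref{tor section} and \ref{nilpotence section}. The deduction of the theorems from them is formal. Let $Q_c$ be the cone of $I^{\otimes c} \to A$. From the tower $I^{\otimes c} \to \cdots \to I \to A$ we see that $Q_c$ is an iterated extension of the complexes $I^{\otimes j} \otimes_A B$ for $0 \leq j < c$.

\begin{lem}\label{amplitude}
Let $N$ be a $c$-nilpotent $A$-module and let $X \in D(A)$. Suppose that $X \otimes_A E \in D_{\leq a}$ for every $B$-module $E$ that is killed by the annihilator of $N$. Then $X \otimes_A N \in D_{\leq a+c-1}$.
\end{lem}

\begin{proof}
Write $(-)^* = \Hom_\Z(-, \Q/\Z)$. By adjunction, the composite
\[
N \to N^{**} \to \RHom_A(I^{\otimes c}, N^{**})
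\]
corresponds to the homomorphism $H_0(I^{\otimes c} \otimes N \otimes N^*) \to H_0(N \otimes N^*) \to \Q/\Z$. This is zero since $N$ is $c$-nilpotent. Hence $N \to N^{**}$ factors through $F \coloneqq \RHom_A(Q_c, N^{**})$.

The complex $F$ is an iterated extension of the complexes $F_j \coloneqq \RHom_A(I^{\otimes j} \otimes B, N^{**})$ for $0 \leq j < c$. Since $I \in D_{\geq -1}$, we have $F_j \in D_{\leq j}$. The homology groups of $F_j$ are $B$-modules killed by the annihilator of $N$. As $F_j$ is the colimit of its bounded truncations $\tau_{\geq -k}F_j$, the hypothesis gives $X \otimes F_j \in D_{\leq a+j}$. Thus $X \otimes F \in D_{\leq a+c-1}$.

Finally, the biduality map $X \otimes N \to (X \otimes N)^{**}$ is injective on homology. It factors through $X \otimes N^{**}$ and therefore through $X \otimes F$.
\end{proof}

\begin{prop}\label{criterion}
Suppose that $\wdim B \leq 1$, that $B \otimes_A B$ is discrete, and that $A$ is $c$-nilpotent with respect to $B$. Then $\wdim A \leq 2c$.
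\end{prop}

\begin{proof}
For every $B$-module $E$ we have $B \otimes_A E = (B \otimes_A B) \otimes_B E \in D_{\leq 1}$. Lemma \ref{amplitude} with $X = B$ shows that $B$ has flat dimension at most $c$ over $A$. So for any $A$-module $M$ we have
\[
M \otimes_A E = (M \otimes_A B) \otimes_B E \in D_{\leq c+1}.
\]
Lemma \ref{amplitude} with $X = M$ now shows that $M$ has flat dimension at most $2c$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main thm} and \ref{tilting thm}]
The complex $B_S \otimes_S B_S$ is discrete by Proposition \ref{tor prop}, and $B_S^\flat \otimes_{S^\flat} B_S^\flat$ is discrete by \eqref{perfect tor}. Both $B_S$ and $B_S^\flat$ are products of valuation rings. Apply Proposition \ref{criterion} with the values $c = d+4$ and $c = n+2$ given by Proposition \ref{nilpotence prop}.
\end{proof}

\begin{rem}
\begin{enumerate}[a)]
\item[]
\item We do not claim that the constants are optimal. Linear growth in $d$ is necessary: the ring $\cO_{\CC_p}\langle X_1^{1/p^\infty}, \ldots, X_{d-1}^{1/p^\infty}\rangle$ contains the regular sequence $p, X_1, \ldots, X_{d-1}$, so its weak dimension is at least $d$.
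\item The ring $\A_{\mathrm{inf}}$ is not itself perfectoid, and we do not bound the weak dimension of rings of Witt vectors here. However, let $R$ be a perfect ring of finite weak dimension. Then $W(R)$ is a direct summand, as a module, of the $p$-adic completion of $W(R)[p^{1/p^\infty}]$. The latter ring is perfectoid, and its tilt is the $X$-adic completion of $R[X^{1/p^\infty}]$. It has finite weak dimension by Corollary \ref{completions} and Theorem \ref{tilting thm}.
\end{enumerate}
\end{rem}

\section{The proof of Proposition \ref{tor prop}}\label{tor section}

We first show that certain monomial ideals commute with uncompleted base change. We then show that after inverting $p$, the ideals cut out by the valuations of $B[1/p]$ are unions of such monomial ideals. No hypothesis on the dimension is needed in this section.

Let $\Lambda \coloneqq \Z[x_1^{1/p^\infty}, \ldots, x_r^{1/p^\infty}]$. For $\delta \in \Z[1/p]$, let $\fa_\delta$ be the ideal of $\Lambda$ generated by the monomials of total degree at least $\delta$. For a real number $s \geq 0$ put $\fa_{>s} \coloneqq \bigcup_{\delta > s} \fa_\delta$. A tuple $g = (g_1, \ldots, g_r)$ in $S^\flat$ makes $S^\flat$, $W(S^\flat)$ and $S$ into $\Lambda$-algebras, with $x_i^{\alpha}$ mapping to $g_i^\alpha$, $[g_i^\alpha]$ and $(g_i^\alpha)^\sharp$.

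If $\delta > \delta' \geq 0$, then there is a finitely generated ideal $\fb$, perfect as a complex of $\Lambda$-modules, with
\begin{equation}\label{sandwich}
\fa_\delta \subseteq \fb \subseteq \fa_{\delta'}.
\end{equation}
Indeed, choose $k$ with $rp^{-k} \leq \delta - \delta'$, and let $\fb$ be generated by those monomials of degree at least $\delta'$ whose exponents lie in $p^{-k}\Z$. This ideal is extended from the regular noetherian ring $\Z[x_1^{1/p^k}, \ldots, x_r^{1/p^k}]$, over which $\Lambda$ is flat.

\begin{prop}\label{monomial}
For every tuple $g$ in $S^\flat$ and every $s \geq 0$, the complex $S \otimes_\Lambda \Lambda/\fa_{>s}$ is discrete. Consequently $S' \otimes_S S/\fa_{>s}S$ is discrete for every perfectoid $S$-algebra $S'$.
\end{prop}

\begin{proof}
Consider the extended Rees algebra
\[
E \coloneqq \bigoplus_{\delta \in \Z[1/p]} \fa_\delta U^{-\delta} = \Z[(x_1/U)^{1/p^\infty}, \ldots, (x_r/U)^{1/p^\infty}, U^{1/p^\infty}].
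\]
The rings $\Lambda/p$ and $E/p$ are perfect, so $R \coloneqq S^\flat \otimes_{\Lambda/p} E/p$ is a discrete perfect ring by \eqref{perfect tor}. Hence the $p$-completion of $W(S^\flat) \otimes_\Lambda E$ is $W(R)$, and the $p$-completion of $S \otimes_\Lambda E$ is $W(R)/\xi$. This last ring is perfectoid, so it is discrete and reduced.

Let $K_\delta$ be the $p$-completion of $S \otimes_\Lambda \fa_\delta$. It is a direct summand of $W(R)/\xi$, so it is discrete. For $\delta > \delta' \geq 0$, the natural map $K_\delta \to K_{\delta'}$ is multiplication by $U^{\delta - \delta'}$. If $z \in K_\delta$ maps to zero in $K_0 = S$, then $U^\delta z = 0$. By reducedness $U^{\delta - \delta'}z = 0$, so $z$ already maps to zero in $K_{\delta'}$.

With $\fb$ as in \eqref{sandwich}, the complex $S \otimes_\Lambda \fb$ is perfect over $S$ and therefore $p$-complete. Thus the uncompleted map $S \otimes_\Lambda \fa_\delta \to S \otimes_\Lambda \fa_{\delta'}$ factors through $K_\delta$. It follows that for $\delta > \delta' > \delta'' > s$ the map $S \otimes_\Lambda \fa_\delta \to S \otimes_\Lambda \fa_{\delta''}$ kills all higher homology, and also kills the kernel of $H_0(S \otimes_\Lambda \fa_\delta) \to S$. Passing to the colimit, $S \otimes_\Lambda \fa_{>s}$ is discrete and injects into $S$. This proves the first statement. The second follows by applying the first to both $S$ and $S'$.
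\end{proof}

For the next four statements, $T$ is a perfectoid Tate $\Q_p$-algebra, and $\pi$, $\cM$, $v$ are as in Section \ref{review section}. For a tuple $g$ in $T^{\flat\circ}$ we write $v(g) \coloneqq \min_i v(g_i)$. We begin with a criterion for membership in $\fa_{>1}T$. It is of Brian\c{c}on--Skoda type; compare \cite{MMRS} for integral closures in perfectoid rings, and \cite[Section 4]{Bha} for the related Riemann extension theorem.

\begin{lem}\label{bounded division}
Let $g$ be a tuple in $T^{\flat\circ}$. Let $\delta > \delta' > 0$ and $\eta > 0$ lie in $\Z[1/p]$, and let $M, N$ be positive integers with $M < (\delta - \delta')N$. Put $\psi \coloneqq \delta\min(v(g), N)$.
\begin{enumerate}
\item If $a \in T^\flat$ and $v(a) \geq \psi$, then $\pi^\eta a \in \fa_{\delta'}T^{\flat\circ} + \pi^MT^{\flat\circ}$.
\item If $h \in T$ and $v(h) \geq \psi$, then $ph \in \fa_{\delta'}T^\circ + p^MT^\circ$.
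\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $g_0 \coloneqq \pi^N$ and $z \coloneqq \pi^\eta a$. We claim that $z$ is integral over the ideal $J \coloneqq (g_0^\delta, \ldots, g_r^\delta)$ of $T^{\flat\circ}$. By the valuative criterion, it is enough to show that $z \in JV$ for every valuation ring $V$ over $T^{\flat\circ}$. This is clear if $\pi$ is zero or a unit in $V$. Otherwise, the localization of $V/\bigcap_k \pi^kV$ at the radical of $(\pi)$ has rank $1$ and defines a point of $\cM$. At that point $v(z) > v(g_i^\delta)$ for some $i$. Hence $z$ does not divide $g_i^\delta$ in $V$, and so $g_i^\delta$ divides $z$.

An equation of integral dependence gives a $k$ such that $z^q \in J^{q-k}$ for all $q \geq k$. Take for $q$ a power of $p$, so large that $\delta_1 \coloneqq \delta(1 - k/q)$ satisfies $(\delta_1 - \delta')N \geq M$. Extracting $q$-th roots, we obtain
\begin{equation}\label{sum of monomials}
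z = y_1 + \cdots + y_m,
\end{equation}
where each $y_j$ is a multiple of a monomial of total degree $\delta_1$ in $g_0, \ldots, g_r$. Such a monomial either has degree at least $\delta'$ in $g_1, \ldots, g_r$ or is divisible by $g_0^{\delta_1 - \delta'}$, and hence by $\pi^M$.

(2) The function $\psi$ is bounded. So by \eqref{approximation} we can write $h = a^\sharp + ph'$ with $v(a), v(h') \geq \psi$. Repeating this $M$ times reduces us to the case $h = a^\sharp$. Use \eqref{sum of monomials} with $\eta = 1$. Since $\sharp$ is multiplicative, and additive modulo $p$, we have
\[
(\pi a)^\sharp \equiv \Bigl(\sum_j (y_j^{1/p^M})^\sharp\Bigr)^{p^M} \pmod{p^MT^\circ}.
\]
Every term in the expansion of the right side is a multiple of a monomial of total degree $\delta_1$ in $g_0^\sharp, \ldots, g_r^\sharp$. We conclude as in (1).
\end{proof}

\begin{prop}\label{division}
Let $g$ be a tuple in $T^{\flat\circ}$ and let $f \in T$. If $v(f) \geq \delta v(g)$ for some real number $\delta > 1$, then $f \in \fa_{>1}T$.
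\end{prop}

\begin{proof}
Choose $\delta_k, \gamma \in \Z[1/p]$ with $\delta \geq \delta_0 > \delta_1 > \cdots > \gamma > 1$. Starting from $f_0 \coloneqq f$, we construct $f_k \in T^\circ$ and $b_k \in \fa_\gamma T^\circ$ such that
\[
v(f_k) \geq \delta_kv(g) \qquad \text{and} \qquad pf_k = b_k + p^2f_{k+1}.
\]
Given $f_k$, pick $\delta' \in \Z[1/p]$ with $\delta_{k+1} < \delta' < \delta_k$. For any $M$, Lemma \ref{bounded division}(2) with $N$ large gives $b_k \in \fa_{\delta'}T^\circ$ such that $f_{k+1} \coloneqq (pf_k - b_k)/p^2$ satisfies $v(f_{k+1}) \geq M-2$. We also have $v(f_{k+1}) \geq \delta'v(g) - 2$. The second bound gives $v(f_{k+1}) \geq \delta_{k+1}v(g)$ at the points where $v(g) \geq 2/(\delta' - \delta_{k+1})$. The first bound gives it at all other points, once $M$ is large.

We obtain $pf = \sum_{k \geq 0} p^kb_k$. By \eqref{sandwich} there is a finitely generated ideal $\fb$ with $\fa_\gamma \subseteq \fb \subseteq \fa_{>1}$. Write each $b_k$ as a $T^\circ$-linear combination of a fixed finite set of generators of $\fb$. The resulting series of coefficients converge, so $pf \in \fb T^\circ$.
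\end{proof}

The approximation lemma compares $f$ with an element of the tilt only where $v(f)$ is bounded. We need a comparison on all of $\cM$, and we obtain it in two steps.

\begin{lem}\label{one function}
Let $f \in T^\circ$, let $0 < \gamma < 1$, and let $L$ be a positive integer. There is an $h \in T^\flat$ such that $v(h) \geq \gamma v(f) - 1$ on $\cM$ and $v(h) = v(f)$ at all points where $v(f) \leq L$.
\end{lem}

\begin{proof}
Choose $\delta_k \in \Z[1/p]$ with $1 = \delta_0 > \delta_1 > \cdots > \gamma$, and put $\sigma_k \coloneqq 1 - p^{-k}$. Choose an increasing sequence of integers $N_k$ with $(\delta_k - \delta_{k+1})N_k > L+k+2$. By \eqref{approximation} there are $a_k \in T^{\flat\circ}$ with $\min(v(a_k), N_k) = \min(v(f), N_k)$. Starting from $h_0 \coloneqq a_0$, we construct $h_k \in T^\flat$ with
\[
v(h_k) \geq \delta_k\min(v(f), N_k) - \sigma_k \qquad \text{and} \qquad v(h_{k+1} - h_k) \geq L+k+1.
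\]
Given $h_k$, we have $v(\pi^{\sigma_k}h_k) \geq \delta_k\min(v(a_{k+1}), N_k)$. Apply Lemma \ref{bounded division}(1) to the single element $a_{k+1}$, with $\eta = \sigma_{k+1} - \sigma_k$. This gives $y, y' \in T^{\flat\circ}$ with
\[
\pi^{\sigma_{k+1}}h_k = a_{k+1}^{\delta_{k+1}}y + \pi^{L+k+2}y',
\]
and $h_{k+1} \coloneqq \pi^{-\sigma_{k+1}}a_{k+1}^{\delta_{k+1}}y$ has the required properties.

The sequence $h_k$ converges to an element $h$ with $v(h) \geq \gamma v(f) - 1$ and $v(h - a_0) \geq L+1$. At a point where $v(f) \leq L$ we have $v(a_0) = v(f)$, since $N_0 > L$. Hence $v(h) = v(f)$ there.
\end{proof}

We now use these elements as the terms of two series. As in \cite{LL}, the idea is to prescribe a polygon with infinitely many slopes.

\begin{prop}\label{two functions}
Let $f \in T^\circ$, and let $0 < \alpha < \beta < 1$ lie in $\Z[1/p]$. There is a pair $g = (g_1,g_2)$ in $T^{\flat\circ}$ such that
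\[
\alpha v(f) \leq v(g) \leq \beta v(f).
\]
\end{prop}

\begin{proof}
Choose $\delta_n \in \Z[1/p]$ with $\beta = \delta_0 > \delta_1 > \cdots > \alpha$. Choose integers $0 = t_0 < t_1 < \cdots$ with $(\delta_{n-1} - \delta_n)t_n \geq 1$ for $n \geq 1$. Put $c_0 \coloneqq 0$ and $c_n \coloneqq c_{n-1} + (\delta_{n-1} - \delta_n)t_n$, so that $c_n \geq n$. For real $t \geq 0$ define
\[
\ell_n(t) \coloneqq c_n + \delta_nt \qquad \text{and} \qquad \ell(t) \coloneqq \min_n \ell_n(t).
\]
Then $\alpha t \leq \ell(t) \leq \beta t$, and $\ell(t) = \ell_n(t)$ exactly when $t \in [t_n, t_{n+1}]$.

For each $n$ pick $\gamma_n$ with $\delta_{n+1}/\delta_n < \gamma_n < 1$. Then pick an integer $L_n \geq t_{n+1}$ such that
\[
c_n + \delta_n(\gamma_nt - 1) > \ell_{n+1}(t) \qquad \text{for all real } t > L_n.
\]
Let $h_n$ be given by Lemma \ref{one function} for $\gamma_n$ and $L_n$, and set $u_n \coloneqq \pi^{c_n}h_n^{\delta_n}$. As $v(u_n) \geq n-1$, the series
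\[
g_1 \coloneqq \sum_{n \text{ odd}} u_n \qquad \text{and} \qquad g_2 \coloneqq \sum_{n \text{ even}} u_n
\]
converge in $T^\flat$.

Consider a point of $\cM$ at which $t \coloneqq v(f)$ is finite. If $t \leq L_n$, then $v(u_n) = \ell_n(t)$. If $t > L_n$, then $v(u_n) > \ell_{n+1}(t) \geq \ell(t)$. So $v(u_n) \geq \ell(t)$ for all $n$, with equality exactly when $t \in [t_n,t_{n+1}]$. Equality therefore holds for one index or for two consecutive indices. In particular it holds for at most one term of each series, and it follows that $v(g) = \ell(t)$. At a point where $v(f) = \infty$, all $u_n$ vanish and $v(g) = \infty$. This proves the inequalities, which also show that $g_1, g_2 \in T^{\flat\circ}$.
\end{proof}

Now let $S$, $S'$ and $B$ be as in Proposition \ref{tor prop}, and put $T \coloneqq S[1/p]$ and $T' \coloneqq S'[1/p]$. Call a $T$-module $M$ \textit{good} if $M \otimes_T T'$ is discrete. The class of good modules is closed under filtered colimits, extensions, direct summands, and kernels of surjections between good modules. Proposition \ref{monomial}, applied to $T^\circ \to (T')^{\circ}$, shows that $T/\fa_{>1}T$ is good for every tuple in $T^{\flat\circ}$.

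\begin{lem}\label{valuation ideals}
Let $w \colon B[1/p] \to [0,\infty]$ be a valuation. For $0 < s < \infty$ put $\fc_s \coloneqq \{f \in T \colon w(f) > s\}$, and put $\fc_\infty \coloneqq \{f \in T \colon w(f) = \infty\}$. Then $T/\fc_s$ is good for all $0 < s \leq \infty$.
\end{lem}

\begin{proof}
We first note that if $f_1, f_2 \in T$ satisfy $v(f_1) \geq v(f_2)$, then $w(f_1) \geq w(f_2)$. To see this, we may discard the factors of $B$ in which $p = 0$, as this does not change $B[1/p]$. Each remaining factor $V$ is $p$-adically separated, so $V[1/p]$ is its fraction field and the localization of $V$ at the radical of $(p)$ defines a point of $\cM$. At this point either $v(pf_1) > v(f_2)$ or both elements vanish. In both cases $pf_1 \in f_2V$. Hence $f_2$ divides $f_1$ in $B[1/p]$, as required.

We claim that $\fc_s$ is the union of the ideals $\fa_{>1}T$ attached to the tuples $g$ in $T^{\flat\circ}$ with $w(g_i^\sharp) \geq s$ for all $i$. This union is filtered, since tuples can be concatenated, so the claim implies the lemma.

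Each of these ideals is clearly contained in $\fc_s$. Conversely, let $f \in \fc_s$. Since $w(p) = 0$, we may assume that $f \in T^\circ$. Choose $0 < \alpha < \beta < 1$ in $\Z[1/p]$ with $\alpha w(f) \geq s$, and let $g$ be the pair given by Proposition \ref{two functions}. Write $\alpha = m/q$ with $m,q$ positive integers. Then $v((g_i^\sharp)^q) \geq v(f^m)$, so $w(g_i^\sharp) \geq \alpha w(f) \geq s$ by the first paragraph. On the other hand $v(f) \geq \beta^{-1}v(g)$, so $f \in \fa_{>1}T$ by Proposition \ref{division}.
\end{proof}

\begin{prop}\label{valuation rings are good}
Every valuation ring $V$ that is a $B[1/p]$-algebra is good.
\end{prop}

\begin{proof}
Suppose first that $V$ has rank at most $1$. Let $w$ be its valuation, and put $\pp \coloneqq \fc_\infty$. If $V$ is a field, then it is flat over the domain $T/\pp$. This domain is good by Lemma \ref{valuation ideals}, so $V$ is good.

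If $V$ has rank $1$, it is flat over the valuation ring $V_0 \coloneqq V \cap \Frac(T/\pp)$, and it suffices to show that $V_0$ is good. The residue field of $V_0$ is a direct summand of that of $V$, so it is good by the previous case. If the maximal ideal of $V_0$ is nonzero, it is the filtered union of the modules
\[
h^{-1}(\fc_{w(h)}/\pp), \qquad h \in T, \quad 0 < w(h) < \infty.
\]
Each of them is isomorphic to the kernel of $T/\pp \to T/\fc_{w(h)}$, which is good by Lemma \ref{valuation ideals}. Thus $V_0$ is good.

For general $V$ we use the interval argument of Bhatt and Mathew \cite[Section 4]{BM}. Suppose that $z \in \Tor_i^T(V,T')$ is nonzero, with $i > 0$. Consider the pairs of primes $\qq \subseteq \qq'$ of $V$ such that $z$ has nonzero image in $\Tor_i^T((V/\qq)_{\qq'}, T')$. Since Tor commutes with filtered colimits, Zorn's lemma provides such a pair for which the interval $[\qq,\qq']$ is minimal. Replace $V$ by $(V/\qq)_{\qq'}$. By the cases already treated, $V$ has a prime $\mathfrak{r}$ that is neither zero nor maximal. There is an exact sequence
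\[
0 \to V \to V_{\mathfrak{r}} \oplus V/\mathfrak{r} \to \Frac(V/\mathfrak{r}) \to 0,
\]
and the last term is good. So $z$ survives in the Tor group of $V_{\mathfrak{r}}$ or in that of $V/\mathfrak{r}$. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tor prop}]
Let $Y \coloneqq B \otimes_S S'$. Its $p$-completion $\widehat{Y}$ is discrete by Section \ref{review section}. The local rings of $B[1/p]$ are valuation rings, so $Y[1/p]$ is discrete by Proposition \ref{valuation rings are good}. Since $Y$ is the fiber of $\widehat{Y} \oplus Y[1/p] \to \widehat{Y}[1/p]$, it has no homology in positive degrees.
\end{proof}

\section{The proof of Proposition \ref{nilpotence prop}}\label{nilpotence section}

In this section $B \coloneqq B_S$, and $I$ is the fiber of $S \to B$. Unlike flat dimension, nilpotence can be checked on perfect complexes, and these are complete. This allows us to work modulo $\varpi$.

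\begin{lem}\label{lifting}
Suppose that $I^{\otimes c} \otimes_S N \in D_{\leq -2}$ for every $S$-module $N$ killed by $\varpi$. Then $S$ is $c$-nilpotent. The same statement holds for $S^\flat \to B^\flat$ and $\varpi^\flat$.
\end{lem}

\begin{proof}
By shifting and passing to filtered colimits, it is enough to show that $H_0(I^{\otimes c} \otimes Y) \to H_0(Y)$ is zero for perfect $Y$. Put $Y' \coloneqq \tau_{\leq 0}Y$. This complex is bounded and $\varpi$-complete, and $Y \to Y'$ is an isomorphism on $H_0$. So our map factors through $H_0(Z)$, where $Z$ is the $\varpi$-completion of $I^{\otimes c} \otimes Y'$.

The cone $C$ of multiplication by $\varpi$ on $Y'$ is bounded, lies in $D_{\leq 1}$, and has homology killed by $\varpi$. The cone of multiplication by $\varpi$ on $Z$ is $I^{\otimes c} \otimes C$, which lies in $D_{\leq -1}$ by hypothesis. Hence $H_0(Z) = \varpi H_0(Z)$. As $H_0(Z)$ is derived $\varpi$-complete, it is zero. The proof for $S^\flat$ is identical.
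\end{proof}

\begin{proof}[Proof of Proposition \ref{nilpotence prop}(2)]
Let $I^\flat$ and $I_W$ be the fibers of $S^\flat \to B^\flat$ and $W(S^\flat) \to W(B^\flat)$. Both $I$ and $I^\flat$ are base changes of $I_W$. So for a module $N$ over $S/\varpi = S^\flat/\varpi^\flat$ we have
\begin{equation}\label{tilting fibers}
I^{\otimes c} \otimes_S N \cong I_W^{\otimes c} \otimes_{W(S^\flat)} N \cong (I^\flat)^{\otimes c} \otimes_{S^\flat} N.
\end{equation}

The cone $Q_c$ of $I^{\otimes c} \to S$ is the $(c-1)$-st partial totalization of the \v{C}ech nerve of $S \to B$ \cite[Proposition 2.14]{MNN}. The terms of this nerve become discrete after $\varpi$-completion. So the completion of $Q_c$ is the normalized Amitsur complex, cut off after its first $c$ terms. By the exactness of \eqref{arc descent}, the completion of $I^{\otimes c}$ is a single module placed in degree $-c$. The same is true of $(I^\flat)^{\otimes c}$.

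Tensor products with $N$ are not affected by completion. So under either hypothesis of Theorem \ref{tilting thm}, the complex \eqref{tilting fibers} lies in $D_{\leq n-c}$. Take $c = n+2$ and apply Lemma \ref{lifting}.
\end{proof}

For part (1) we use that a product of $d+1$ locally trivial classes vanishes on a space of cohomological dimension $d$.

\begin{lem}\label{local to global}
Let $\cX$ be a topos with enough points and cohomological dimension at most $d$, and let $\cO$ be a sheaf of $S$-algebras on $\cX$. Suppose that every stalk of $\cO$ has a faithfully flat map of $S$-algebras to a $B$-algebra. Then for every test map $u \colon P \to S$, the composite
\[
P^{\otimes (d+1)} \to S \to R\Gamma(\cX, \cO)
\]
is zero.
\end{lem}

\begin{proof}
Let $Q \coloneqq P^\vee \otimes_S \cO$, a bounded complex of sheaves. The map $u$ gives a map $s \colon \cO \to Q$, and we have to show that $s^{\otimes(d+1)} = 0$. The class of $u$ in $H_0(P^\vee \otimes_S B)$ is zero. By faithful flatness, the section of the homology sheaf $\mathcal{H}_0(Q)$ defined by $s$ vanishes on all stalks. Since $\Hom(\cO, \tau_{\leq 0}Q) = \Gamma(\cX, \mathcal{H}_0(Q))$, the map $s$ factors through $\tau_{\geq 1}Q$. Therefore $s^{\otimes(d+1)}$ factors through the bounded complex $\tau_{\geq d+1}(Q^{\otimes(d+1)})$. By the bound on the cohomological dimension, every map from $\cO$ to this complex is zero.
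\end{proof}

Let $\m \coloneqq \bigcup_k \varpi^{1/p^k}S$. Then $\m^2 = \m$, and $\overline{S} \coloneqq S/\m$ is a perfect ring. The ideal $\m$ is flat: by Proposition \ref{monomial} with $r = 1$, it is the base change of the flat $\Lambda$-module $\fa_{>0}$.

\begin{lem}\label{two pieces}
Assume that $\dim_\varpi S \leq d$. The following $S$-modules are $(d+1)$-nilpotent:
\begin{enumerate}
\item every module killed by $\m$;
\item the module $\m \otimes_S N$, for every module $N$ killed by $\varpi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u \colon P \to S$ be a test map.

(1) The ring $\overline{S}$ has valuative dimension at most $d$. Let $\cX$ be the cdh topos of finitely presented $\overline{S}$-schemes. By \cite[Sections 2.1 and 2.4]{EHIK}, it has enough points, these are given by the henselian valuation rings over $\overline{S}$, and its homotopy dimension is at most $d$. In particular its cohomological dimension is at most $d$. Let $\cO$ be the perfection of the structure sheaf. Then $R\Gamma(\cX,\cO) = \overline{S}$, because the coherent cohomology of perfect schemes satisfies $v$-descent \cite[Theorem 4.1]{BS17}.

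A stalk of $\cO$ is a valuation ring $W$ over $\overline{S}$. If $\pp$ is the kernel of $S \to W$, then $V \coloneqq W \cap \Frac(S/\pp)$ is a $\varpi$-adic valuation ring of $S$. The $B$-algebra $W \otimes_V \widetilde{V}$ is faithfully flat over $W$. So Lemma \ref{local to global} applies and gives $u^{\otimes(d+1)} \otimes_S \overline{S} = 0$ in $D(\overline{S})$. This implies (1).

(2) Let $\cX \coloneqq \Spa(S[1/\varpi], S^+)$, where $S^+$ is the integral closure of the image of $S$, and let $\cO \coloneqq \cO^+_{\cX}/\varpi$. The points of $\cX$ are the $\varpi$-adic valuation rings $V$ of $S$ in which $\varpi \neq 0$, and generization is given by localizing $V$. So $\cX$ is a spectral space of Krull dimension at most $d$, and hence of cohomological dimension at most $d$ \cite{Sche}. The stalk of $\cO$ at $V$ is $V/\varpi$, over which the $B$-algebra $\widetilde{V}/\varpi$ is faithfully flat.

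By the almost acyclicity of $\cO^+_{\cX}$ (\cite[Theorem 6.3]{Sch12}, \cite[Theorem 3.24]{Sch17}), the cone of $S/\varpi \to R\Gamma(\cX,\cO)$ has homology killed by $\m$. Lemma \ref{local to global} therefore shows that the class of $u^{\otimes(d+1)}$ in $\Hom(P^{\otimes(d+1)}, S/\varpi)$ is killed by $\m$. So for any $Y \in D(S)$, the map that $u^{\otimes(d+1)} \otimes N \otimes Y$ induces on homology has image killed by $\m$. As $\m$ is flat and idempotent, this map becomes zero after tensoring with $\m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nilpotence prop}(1)]
The map $B \to B \otimes_S B$ is split by multiplication. So $I \otimes_S B$ is a direct summand of $(B \otimes_S B)[-1]$ in $D(B)$, and $I^{\otimes c} \otimes_S B$ is a direct summand of $B^{\otimes(c+1)}[-c]$. The $\varpi$-completion of $B^{\otimes(c+1)}$ is discrete, and $\wdim B \leq 1$. Hence for every $B$-module $E$ killed by $\varpi$,
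\[
I^{\otimes c} \otimes_S E = (I^{\otimes c} \otimes_S B) \otimes_B E \in D_{\leq 1-c}.
\]
By Lemma \ref{amplitude}, the tensor product of $I^{\otimes c}$ with any of the modules in Lemma \ref{two pieces} lies in $D_{\leq d+1-c}$.

Now let $N$ be any $S$-module killed by $\varpi$. The kernel and the cokernel of $\m \otimes_S N \to N$ are killed by $\m$. It follows that $I^{\otimes c} \otimes_S N \in D_{\leq d+2-c}$. Take $c = d+4$ and apply Lemma \ref{lifting}.
\end{proof}

\section{The proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{completions}]
Let $\varpi \in R$, and let $\widehat{R}$ be the $\varpi$-adic completion. It is a perfect ring, and it agrees with the derived completion because $R$ is reduced. If $N$ is an $\widehat{R}$-module killed by $\varpi$, then $N = N \otimes_R \widehat{R}$. So the flat dimension of $N$ over $\widehat{R}$ is at most $\wdim R$, and $\wdim \widehat{R}$ is finite by Theorem \ref{tilting thm}.

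For a finitely generated ideal, complete along one generator at a time. The result has finite weak dimension and is the derived completion along the ideal. It is reduced, and a reduced derived complete ring is classically complete. So it is the usual completion.

In particular, the $(X_1, \ldots, X_r)$-adic completion $C$ of $R[X_1^{1/p^\infty}, \ldots, X_r^{1/p^\infty}]$ has finite weak dimension. By Proposition \ref{nilpotence prop}(2) with $\varpi = 0$, the ring $C$ is $c$-nilpotent with respect to $B_C$ for some $c$. Put
\[
A_k \coloneqq R\lb X_1^{1/p^k}, \ldots, X_r^{1/p^k}\rb \qquad \text{and} \qquad A \coloneqq \bigcup_k A_k.
\]
If $u$ is a test map for $A \to B_C$, then $u^{\otimes c}$ becomes zero over $C$. Now $u$ is defined over some $A_k$, and $A_k \to C$ has an $A_k$-linear retraction. Hence $u^{\otimes c} = 0$, and $A$ is $c$-nilpotent. The ring $A$ is perfect, so \eqref{perfect tor} and Proposition \ref{criterion} give $\wdim A \leq 2c$. Since $A$ is faithfully flat over $A_0$, we also have $\wdim A_0 \leq 2c$.
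\end{proof}

\begin{proof}[Proof of Corollary \ref{tor corollary}]
Form $B \coloneqq B_{S_1}$, $I$ and $Q_c$ for the perfectoid ring $S_1$, and put $Y \coloneqq S_1 \otimes_S S_2$. By Proposition \ref{nilpotence prop}(2), the ring $S_1$ is $c$-nilpotent for some $c$. So $H_i(Y)$ injects into $H_i(Y \otimes_{S_1} Q_c)$.

By Proposition \ref{tor prop}, both $Y \otimes_{S_1} B = B \otimes_S S_2$ and $B \otimes_{S_1} B$ are discrete. Thus $I \otimes_{S_1} B$ is a $B$-module placed in degree $-1$. Since $\wdim B \leq 1$, tensoring with it over $B$ preserves $D_{\leq 0}$. It follows that $Y \otimes_{S_1} I^{\otimes j} \otimes_{S_1} B \in D_{\leq 0}$ for all $j$, and so $Y \otimes_{S_1} Q_c \in D_{\leq 0}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global dimension}]
Call the ring $T$. We use two theorems of Osofsky, for an integer $m \geq 1$. First, if every ideal of a ring $A$ is generated by at most $\aleph_m$ elements, then $\gldim A \leq \wdim A + m + 1$ \cite{Oso68}. Second, an ideal generated by $\aleph_m$ independent idempotents has projective dimension $m$ \cite{Oso70}. Here a family of idempotents $e_i$ is independent if $\prod_{i \in F}e_i\prod_{i \in F'}(1-e_i) \neq 0$ for all disjoint finite sets $F, F'$.

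The ring $T$ has cardinality $2^{\aleph_0}$. So if $2^{\aleph_0} = \aleph_m$, then $\gldim T \leq 2n+m+11$ by Theorem \ref{main thm}. It remains to show that $\gldim T \geq m$ whenever $2^{\aleph_0} \geq \aleph_m$.

Take $\pi \in \CC_p^\flat$, put $y \coloneqq X_1^\flat$, and put $z_k \coloneqq \pi^{p^{2k}}$ for $k \geq 1$. Let $x_k$ be the $\CC_p^\flat$-valued point of $T^\flat$ at which $y = z_k$ and the other variables vanish. We also view $x_k$ as a $\CC_p$-valued point of $T$. The product
\[
u_k \coloneqq y\prod_{j \geq 1,\ j \neq k}\bigl(1 - \pi^{p^j}y^{-1/p^j}\bigr)
\]
converges in $T^{\flat\circ}$, since $\sum_{j \geq 1}p^{-j} \leq 1$. It vanishes at $x_j$ exactly when $j \neq k$. For a set $E$ of positive integers, $h_E \coloneqq \sum_{k \in E}\pi^ku_k$ therefore vanishes at $x_j$ exactly when $j \notin E$.

Let $\mathfrak{r}$ be the ideal of $T$ generated by the elements $g^\sharp$, where $g \in T^{\flat\circ}$ vanishes at all $x_k$. Let $C$ be the localization of $T/\mathfrak{r}$ at the elements that vanish at no $x_k$. By Proposition \ref{monomial}, the ring $T/\mathfrak{r}$ is a filtered colimit of rings $T \otimes_\Lambda \Z$, where $\Z = \Lambda/\fa_{>0}$. We have $\Z \otimes_\Lambda \Z = \Z$, since in one variable $\fa_{>0}$ is flat and idempotent. Hence $C \otimes_T C = C$. It follows that Ext groups between $C$-modules are the same over $C$ and over $T$, and so $\gldim T \geq \gldim C$.

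Let $E'$ be the complement of $E$. Then $h_E^\sharp h_{E'}^\sharp \in \mathfrak{r}$, so
\[
e_E \coloneqq h_E^\sharp/(h_E^\sharp + h_{E'}^\sharp)
\]
is an idempotent of $C$. Evaluation at the points $x_k$ sends it to the characteristic function of $E$. By Hausdorff's theorem there is an independent family of $2^{\aleph_0}$ sets of positive integers. Thus $C$ contains $\aleph_m$ independent idempotents, and $\gldim C \geq m$.
\end{proof}

\end{document}
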